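\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cgr}[1]{\F_p\llbracket \widehat{#1} \rrbracket}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tP}{\widetilde{P}}
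\newcommand{\tL}{\widetilde{L}}

\title{Duality and Dimension for Profinite Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a hyperbolic duality group of dimension three whose profinite completion is a duality group of dimension two. It is the fundamental group of a compact special cube complex, so it is linear, of type $\mathrm{F}$ and good in the sense of Serre. Taking products, we find that the cohomological dimension of such a special group can exceed that of its completion by any amount.

We also show that, for hyperbolic special groups, being a duality group passes neither from the group to its completion nor back. The examples come from reflecting a $4$-manifold in a $2$-complex in its boundary, chosen so that the dualising module has no non-zero finite quotient.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
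\tableofcontents

\section{Introduction}

This paper compares the cohomological dimension and the duality properties of a discrete group $G$ with those of its profinite completion $\hG$. We assume that $G$ has a finite classifying space (type $\mathrm{F}$) and that it is \emph{good}, which means that
\[ H^k(\hG,B)\longrightarrow H^k(G,B) \]
is an isomorphism in every degree for every finite $G$-module $B$. A rich supply of such groups is given by the \emph{special groups}, by which we mean the fundamental groups of compact non-positively curved special cube complexes~\cite{HW08}.

Goodness gives the inequality $\cd(\hG)\leq\cd(G)$. We prove that this inequality can be strict for a hyperbolic special group, even when both $G$ and $\hG$ are duality groups. We also prove that either of $G$ and $\hG$ can be a duality group while the other is not.

\subsection{Background}

Serre introduced goodness in~\cite[I.2.6]{Ser97}. A group $G$ of type $\mathrm{F}$ is a duality group of dimension $n$ in the sense of Bieri and Eckmann~\cite{BE73} exactly when $H^\bullet(G,\Z G)$ is torsion-free and concentrated in degree $n$. The module $D=H^n(G,\Z G)$ is then its \emph{dualising module}. For profinite groups there is a parallel criterion in terms of the completed group ring. It goes back to Tate and Verdier (see~\cite{Ser97}) and to Pletch~\cite{Ple80}, and has been established over all commutative profinite rings by Corob Cook, Gheorghiu, Marlasca Aparicio and Wasserman~\cite{CGMW26}. Since a good group and its completion have the same cohomology with finite coefficients, one is led to the following.

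\begin{question}\label{q:main}
Let $G$ be a residually finite good group of type $\mathrm{F}$, for instance a hyperbolic special group. Is $\cd(\hG)=\cd(G)$? Is $\hG$ a duality group if and only if $G$ is one?
\end{question}

The two dimensions agree for good Poincar\'e duality groups, for right-angled Artin groups and for torsion-free subgroups of finite index in right-angled Coxeter groups. In each case some subgroup of finite index has non-zero cohomology with finite coefficients in the top degree. It is well known that the dimension can drop at an individual prime: the completion of the Baumslag--Solitar group $\mathrm{BS}(1,2)$ has $\cd_2=1$, but $\cd_p=2$ for odd $p$. Likewise, Bestvina and Mess~\cite{BM91} use Coxeter groups to separate the rational from the integral cohomological dimension. In both examples some prime still detects $\cd(G)$. We know of no earlier group as in Question~\ref{q:main} for which no prime does.

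The lowest case of Question~\ref{q:main} contains Remeslennikov's question on the profinite rigidity of free groups. Indeed, a finitely generated residually finite group with free profinite completion is parafree by a theorem of Jaikin-Zapirain~\cite{Jai23}. It is therefore hyperbolic and virtually special by the recent work of Ionin, Ivanov, Kuzminskiy and Mikhailov~\cite[Theorem~B]{IIKM26}, and equality of dimensions would make it free. Wang~\cite{Wan26} obtains freeness when the boundary is planar. Our results do not concern the case $\cd(\hG)=1$. They show that equality of dimensions fails for hyperbolic special groups as soon as $\cd(\hG)=2$.

The passage of duality from $G$ to $\hG$ was studied by Pletch~\cite{Ple80a}. His result is quoted in~\cite[Section~1.1]{CGMW26} with goodness as its hypothesis. Theorem~\ref{thmB} shows that a statement of this kind needs a further assumption, even for hyperbolic special groups.

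\subsection{Framework}

\subsubsection{Dense subgroups}
If $G$ is a duality group of dimension $n$, then $H^n(G,B)\cong D\otimes_G B$. To make the dimension drop we thus need a dualising module without non-zero finite quotients. Modules with this property are easy to find. If $H$ is a proper subgroup of a group $\Gamma$ that is dense in the profinite topology, then
\[ M=\ker\big(\Z[\Gamma/H]\to\Z\big) \]
is one. We take for $\Gamma$ a small cancellation group that is an ascending HNN extension of a free group, and for $H$ a free group of rank three. Density comes from the observation of Blass and Neumann~\cite{BN74} that finite quotients cannot tell a subgroup from a conjugate contained in it.

\subsubsection{Reflection groups}
To turn $M$ into cohomology, we thicken the presentation complex of $\Gamma$ to a $4$-manifold $X$ and represent $H$ by a graph in $\partial X$. If $L$ is a $2$-dimensional spine of the complement of this graph, then Lefschetz duality identifies $M$ with $H^3(X,L;\Z\Gamma)$. We then apply Davis's reflection group trick~\cite{Dav83}, placing mirrors only along $L$ and not along all of $\partial X$. The third cohomology of the resulting group with group ring coefficients is a quotient of the module induced from $M$.

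Flag-no-square triangulations~\cite{Dra99,PS09} make the group hyperbolic. A hyperbolic form of the usual trick has also been studied by Douba, Lee, Marquis and Ruffoni; we include a proof of the variant that we need.

\subsubsection{Essential spines}
By a formula of Davis~\cite{Dav98}, the cohomology of our group with group ring coefficients also involves the complexes obtained by puncturing a cover of $L$. A puncture creates cohomology in degree two if it joins a complementary region to itself. The essential ideal triangulations of Kalelkar, Schleimer and Segerman~\cite{KSS24} provide spines for which this never happens. This is what makes the discrete group a duality group.

\subsection{Main results}

The first theorem gives a negative answer to the first half of Question~\ref{q:main}.

\begin{thmA}[Dimension]\label{thmA}
There is a hyperbolic special group $G$ with the following properties.
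\begin{enumerate}
\item $G$ is a duality group of dimension $3$ whose dualising module is free abelian. In particular, $\cd_R(G)=3$ for every non-zero commutative ring $R$.
\item $\hG$ is a duality group of dimension $2$ over $\widehat{\Z}$ and over $\Z_p$ for every prime $p$. In particular, $H^3(G,B)=0$ for every finite $G$-module $B$.
\end{enumerate}
\end{thmA}

The second half of the question has a negative answer in both directions, even if the dimension is allowed to change.

\begin{thmA}[Duality]\label{thmB}
\leavevmode
\begin{enumerate}
\item There is a hyperbolic special duality group of dimension $3$ whose profinite completion is not a duality group over $\Z_p$ for any prime $p$.
\item There is a hyperbolic special group that is not a duality group, but whose profinite completion is a duality group over $\widehat{\Z}$ and over every $\Z_p$.
\end{enumerate}
\end{thmA}

Without hyperbolicity, the difference between the two dimensions is unbounded.

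\begin{corA}\label{corC}
For all positive integers $m$ and $n$ with $m\leq n\leq 3m/2$ there is a special duality group of dimension $n$ whose profinite completion is a duality group of dimension $m$ over $\widehat{\Z}$.
\end{corA}

\subsubsection{Proof sketch of the main theorems}
The three groups in Theorem~\ref{thmA} and Theorem~\ref{thmB} come from three choices of $L$ in the same manifold $X$. For Theorem~\ref{thmA} we use an essential spine. Density of $H$ removes the third cohomology with finite coefficients, and an Euler characteristic count then produces second cohomology with coefficients in $\cgr{G}$. Adding a small bubble to $L$ preserves both discrete duality and this second cohomology, but restores the profinite dimension to three. This gives the first part of Theorem~\ref{thmB}. For the second part we add a null-homotopic loop to the graph representing $H$, which destroys discrete duality and preserves profinite duality.

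\subsection{Section summary}
Section~\ref{sec:setting} recalls the criteria for duality. In Section~\ref{sec:spines} we construct the dense subgroup and the three polyhedra, and compute the relevant relative cohomology. Section~\ref{sec:reflection} builds a hyperbolic special group from each polyhedron and describes its cohomology. The main results are proved in Section~\ref{sec:mains}.

\section{The profinite setting}\label{sec:setting}

The purpose of this section is to reduce every assertion about $\hG$ to a computation in the cohomology of the discrete group $G$.

\subsection{Good groups}

A special group is of type $\mathrm{F}$, is linear over $\Z$ by~\cite{HW08} and is good by~\cite[Section~3]{MZ16}. A \emph{profinite module} over a discrete group will mean an inverse limit of finite modules. Inverse limits of profinite abelian groups are exact. Hence the homology and cohomology of a finite CW pair with profinite local coefficients commute with inverse limits. In particular, if $G$ is good and of type $\mathrm{F}$, then
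\[ H^k(\hG,B)\cong H^k(G,B) \]
for every profinite module $B$, and these groups are finite when $B$ is finite.

\subsection{Duality groups}

Let $\Lambda$ be $\Z_p$ or $\widehat{\Z}$. Let $\mathcal{G}$ be a profinite group of cohomological dimension $m<\infty$ over $\Lambda$ whose cohomology with finite coefficients is finite. It is a \emph{duality group of dimension $m$ over $\Lambda$} if there are a profinite module $D_\Lambda$ and natural isomorphisms
\[ H_k(\mathcal{G},B\,\widehat{\otimes}_\Lambda D_\Lambda)\cong H^{m-k}(\mathcal{G},B) \]
for all $k$ and all profinite $\Lambda\llbracket\mathcal{G}\rrbracket$-modules $B$. By~\cite[Theorem~B]{CGMW26}, this holds if and only if $H^\bullet(\mathcal{G},\Lambda\llbracket\mathcal{G}\rrbracket)$ is concentrated in degree $m$ and is $\Lambda$-flat. For these two rings, a profinite module is flat if and only if it is torsion-free.

\begin{lemma}\label{lem:criterion}
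Let $G$ be a good group of type $\mathrm{F}$ and $p$ a prime.
\begin{enumerate}
\item $\cd_p(\hG)$ is the largest $k$ with $H^k(G,\cgr{G})\neq0$.
\item $\hG$ is a duality group of dimension $m$ over $\Z_p$ if and only if $H^k(G,\cgr{G})=0$ for all $k\neq m$.
\item If the condition in (2) holds for all $p$ with the same $m$, then $\hG$ is a duality group of dimension $m$ over $\widehat{\Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $d=\cd_p(\hG)$ is finite by goodness, and $H^d(\hG,-)$ is right exact on profinite $\cgr{G}$-modules. It is non-zero on some simple module, and this module is a quotient of $\cgr{G}$. This proves the first assertion.

Write $h^k=H^k(\hG,\Z_p\llbracket\hG\rrbracket)$. Multiplication by $p$ gives exact sequences
\[ 0\to h^k/p\,h^k\to H^k(G,\cgr{G})\to h^{k+1}[p]\to0 . \]
An abelian pro-$p$ group $h$ with $h=ph$ is zero. So the middle term vanishes for all $k\neq m$ exactly when $h^\bullet$ is torsion-free and concentrated in degree $m$. Together with the first assertion, this proves the second. The third follows because $\widehat{\Z}\llbracket\hG\rrbracket=\prod_p\Z_p\llbracket\hG\rrbracket$.
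\end{proof}

\section{Dense subgroups and spines}\label{sec:spines}

This section prepares the input for the reflection construction. Its goals are Lemma~\ref{lem:relative}, which controls the profinite side, and Lemma~\ref{lem:puncture}, which controls the discrete side.

\subsection{A dense free subgroup}

Let $F$ be the free group on $a$ and $b$, and put
\[ u=ab\,ab^2\cdots ab^{100},\qquad v=ab^{101}ab^{102}\cdots ab^{200}. \]
Throughout the paper we fix the group
\begin{equation}\label{eq:Gamma}
\Gamma=\langle a,b,t\mid tat^{-1}=u,\ tbt^{-1}=v\rangle .
\end{equation}

\begin{proposition}\label{prop:dense}
The group $\Gamma$ is hyperbolic and virtually special, and the presentation~\eqref{eq:Gamma} is aspherical. It has a free subgroup $H$ of rank three and of infinite index that surjects onto every finite quotient of $\Gamma$.
\end{proposition}

\begin{proof}
Each of the words $ab^ia$, $tat^{-1}$, $tbt^{-1}$ and their inverses occurs at most once in the cyclic relators and their inverses. A piece contains none of them and so has length at most $405$. The relators have length at least $5153$ and are not proper powers. Thus the presentation satisfies $C'(1/6)$, it is aspherical, and $\Gamma$ is hyperbolic. By~\cite{Wis04}, $\Gamma$ acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex. By~\cite{Ago13}, it is virtually special.

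At most $100$ letters cancel between consecutive factors of a reduced word in $u^{\pm1}$ and $v^{\pm1}$. Hence the endomorphism $\psi$ of $F$ with $\psi(a)=u$ and $\psi(b)=v$ is injective, and $\Gamma$ is the corresponding ascending HNN extension. Moreover, every non-trivial element of $\psi(F)$ begins with $a$ or $b^{-1}$ and ends with $b$ or $a^{-1}$.

Put $K=(ba)\psi(F)(ba)^{-1}$ and $H=\langle K,t\rangle$. Every non-trivial element of $K$ begins with $b$ and ends with $b^{-1}$. There is therefore no cancellation in an alternating product of non-trivial elements of $K$ and $\psi(F)$, and these subgroups generate their free product. By induction, so do
\[ K,\ \psi(K),\ \dots,\ \psi^n(K),\ \psi^{n+1}(F) \]
for every $n$. It follows that the subgroups $t^iKt^{-i}$ with $i\in\Z$ generate their free product in $\Gamma$. Considering the exponent sum of $t$, we conclude that $H=K*\langle t\rangle$ is free of rank three.

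In $\Gamma$, the subgroup $K$ is both conjugate to $F$ and contained in $F$. So $K$ and $F$ have the same image in any finite quotient, and $H$ surjects onto that quotient. If $H$ had finite index, it would consequently equal $\Gamma$. This is impossible as $\chi(\Gamma)=0$ and $\chi(H)=-2$.
\end{proof}

\subsection{Essential spines}

Let $X$ be a compact oriented PL $4$-manifold obtained from a ball by attaching three $1$-handles and two $2$-handles according to~\eqref{eq:Gamma}. It is a classifying space for $\Gamma$ and is homotopy equivalent to a $2$-complex. Put $P=\partial X$. Since $X$ is obtained from a collar of $P$ by attaching handles of index at least two, $P$ is connected and $\pi_1P\to\Gamma$ is onto. We write $\tX$ for the universal cover of $X$, and use a tilde for preimages in $\tX$.

\begin{definition}
A \emph{simple polyhedron} in $P$ is a compact subpolyhedron $L$ such that every point of $L$ has a neighbourhood $O$ in $P$ for which $(O,O\cap L)$ is the open cone on $(S^2,J)$. Here $J$ is a circle, a theta graph or the $1$-skeleton of a tetrahedron, and the point is called \emph{regular}, \emph{triple} or \emph{quadruple} accordingly. The two, three or four components of $O\setminus L$ are the \emph{local regions} at the point.

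We call $L$ \emph{essential} if every component of $\tP\setminus\tL$ is contractible and the local regions at any point of $\tL$ lie in pairwise distinct components of $\tP\setminus\tL$.
\end{definition}

\begin{theorem}[{\cite{KSS24}}]\label{thm:KSS}
Let $N$ be a compact connected oriented $3$-manifold with non-empty boundary. Suppose that the boundary components of its universal cover are labelled equivariantly by elements of a $\pi_1N$-set, and that infinitely many labels occur. Then $N$ has an ideal triangulation such that every edge of the lifted triangulation has different labels at its two ends.
\end{theorem}

\begin{proposition}\label{prop:spines}
There are simple polyhedra $L_1$, $L_2$ and $L_3$ in $P$ with the following properties.
\begin{enumerate}
\item $L_1$ is essential, and $P\setminus L_1$ deformation retracts to a wedge of three circles whose fundamental group maps isomorphically onto $H$.
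\item $L_2$ is essential and contains both $L_1$ and an embedded $2$-sphere. Its complement consists of an open ball and one further component, whose inclusion into $P\setminus L_1$ is a homotopy equivalence.
\item $P\setminus L_3$ deformation retracts to a wedge of four circles whose fundamental group maps onto $H$ with non-trivial kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
By general position, a basis of $H$ is represented by an embedded wedge of circles $A\subset P$. Let $N$ be the complement in $P$ of an open regular neighbourhood of $A$. Then $N$ is connected and $\pi_1N\to\Gamma$ is onto. The components of $\widetilde{A}$ are trees, indexed by the infinite set $\Gamma/H$. Each boundary component of the universal cover of $N$ maps to the boundary of the neighbourhood of one of these trees, and we label it by the corresponding coset.

Let $L_1$ be the spine of $N$ dual to an ideal triangulation given by Theorem~\ref{thm:KSS}. It is a simple polyhedron, and $N\setminus L_1$ is a collar of $\partial N$. Hence $P\setminus L_1$ deformation retracts to $A$, and the components of $\tP\setminus\tL_1$ are contractible and correspond to the labels. Any two local regions at a point lie on the two sides of a $2$-cell of the spine. This cell is dual to an edge, so the two regions have different labels. Thus $L_1$ is essential.

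Near a regular point, identify $(P,L_1)$ with $(\mathbb{R}^3,\mathbb{R}^2)$, and let $L_2$ be the union of $L_1$ and the upper unit hemisphere. This cuts an open half-ball off the complement. Its lifts are new components of the complement in $\tP$, so $L_2$ is again essential. The boundary of the half-ball is the required sphere.

Finally, $L_3$ is constructed like $L_1$, after adding a small null-homotopic circle to the wedge $A$.
\end{proof}

\subsection{Relative cohomology}

If $C\subset\tP$ is a closed subpolyhedron, then $\tX\setminus C$ is a contractible manifold with boundary $\tP\setminus C$. Lefschetz duality therefore gives
\begin{equation}\label{eq:lefschetz}
H^k_c(\tX,C)\cong H_{4-k}(\tX,\tP\setminus C)\cong\overline{H}_{3-k}(\tP\setminus C),
\end{equation}
where the bar denotes reduced homology. In the same way, for a compact subpolyhedron $L\subset P$ and a $\Gamma$-module $B$ we have
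\begin{equation}\label{eq:lefschetzlocal}
H^k(X,L;B)\cong H_{4-k}(X,P\setminus L;B).
\end{equation}

\begin{lemma}\label{lem:relative}
Let $L$ be one of $L_1$, $L_2$, $L_3$, and let $B$ be a profinite $\Gamma$-module.
\begin{enumerate}
\item $H^k(X,L;B)=0$ for $k\leq1$.
\item If $L$ is $L_1$ or $L_3$, then $H^k(X,L;B)=0$ for $k\geq3$.
\item If $B$ maps continuously onto the trivial module $\F_p$, then $H^2(X,L;B)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Equation~\eqref{eq:lefschetzlocal} throughout. The first assertion holds because $X$ is homotopy equivalent to a $2$-complex and $P\setminus L$ to a graph.

Let $L$ be $L_1$ or $L_3$, and let $A$ be the wedge of circles to which $P\setminus L$ retracts. Clearly $H_0(X,A;B)=0$. To show that $H_1(X,A;B)=0$, we may assume that $B$ is finite. The Pontryagin dual of this group is $H^1(X,A;B^*)$, which is the group of crossed homomorphisms $\Gamma\to B^*$ vanishing on $H$. The zero set of such a map is the stabiliser of $0$ for an affine action on the finite set $B^*$. It is a subgroup of finite index containing $H$, hence all of $\Gamma$ by Proposition~\ref{prop:dense}. This proves the second assertion.

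Applied to the kernel of $B\to\F_p$, the same vanishing shows that $H_2(X,A;B)$ maps onto $H_2(X,A;\F_p)$. The homology of $(X,A)$ with coefficients in $\F_p$ is concentrated in degree two, where it has dimension $\chi(X)-\chi(A)\geq2$. This proves the third assertion for $L_1$ and $L_3$. It follows for $L_2$ because adding a contractible component to the subspace does not change the second relative homology.
\end{proof}

\subsection{Triangulations}

A simplicial complex is \emph{flag-no-square} if it is flag and has no full cycle of length four. Every finite $2$-dimensional simplicial complex has a flag-no-square subdivision~\cite{Dra99} (see also~\cite{PS09}). Any subcomplex becomes full after a barycentric subdivision and stays full under further subdivision.

\begin{notation}\label{not:triangulation}
From now on $L$ denotes one of $L_1$, $L_2$, $L_3$. We fix a flag-no-square triangulation of $L$ in which the set of quadruple points, the set of non-regular points and, in the case of $L_2$, the embedded sphere are full subcomplexes. We write $S$ for the vertex set of $\tL$ and identify simplices with their vertex sets. For a simplex $T$, possibly empty, $\tL-T$ denotes the full subcomplex spanned by $S\setminus T$.
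\end{notation}

Cycles of length three or four in $\tL$ project to cycles of the same length in $L$. These are filled by one or two triangles, which lift. Hence $\tL$ is flag-no-square as well.

\begin{lemma}\label{lem:links}
The link of an edge of $\tL$ contains two non-adjacent vertices. The link of a vertex is a union of full cycles of length at least five, any two of which have two non-adjacent vertices in common.
\end{lemma}

\begin{proof}
The link of an edge consists of two or three isolated vertices. The link of a vertex is a subdivision of a circle, a theta graph or the $1$-skeleton of a tetrahedron, and has no cycle of length less than five. No triangle has two sides in the non-regular set, because that set is full. Hence each arc between branch vertices of a link has length at least two, and all cycles in the link are full. Take the circle itself, the three circles of the theta graph, or the four face boundaries of the tetrahedron. Any two of these share an arc.
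\end{proof}

\begin{lemma}\label{lem:puncture}
Suppose that $L$ is essential. For every simplex $T$ of $\tL$, including the empty one, $H^\bullet_c(\tX,\tL-T)$ is free abelian and concentrated in degree three.
\end{lemma}

\begin{proof}
For empty $T$ this follows from Equation~\eqref{eq:lefschetz}, as the components of $\tP\setminus\tL$ are contractible.

Next let $T=\{s\}$, and let $O$ be a small open cone neighbourhood of $s$ in $\tP$. The set $C=\tL\setminus O$ properly deformation retracts to $\tL-T$. Its complement is the union of $\tP\setminus\tL$ and $O$. These two open sets intersect in the local regions at $s$, which are contractible and lie in distinct components of $\tP\setminus\tL$. By the Mayer--Vietoris sequence, $\tP\setminus C$ has no homology in positive degrees, and Equation~\eqref{eq:lefschetz} applies again.

In general, write $T=\{s_0,\dots,s_j\}$ with $j\leq2$, listing quadruple points first and regular points last. By the fullness assumptions, $s_1$ is not quadruple and $s_2$ is regular. If $s_1$ is triple, then the edge $s_0s_1$ lies in the non-regular set, so $s_0$ is a branch vertex of the theta graph $\Lk(s_1)$. Deleting $s_0$ from this graph leaves a tree. If $i\geq1$ and $s_i$ is regular, then deleting $s_0,\dots,s_{i-1}$ from the cycle $\Lk(s_i)$ leaves a path. Thus $\tL-\{s_0\}$ is obtained from $\tL-T$ by successively attaching cones over finite trees. This does not change cohomology with compact supports, so we are reduced to the previous case.
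\end{proof}

\section{Reflection groups}\label{sec:reflection}

In this section we associate a hyperbolic special group $G$ to the triangulated polyhedron $L$. We then express the cohomology of $G$ in terms of the pair $(X,L)$, first with coefficients in $\Z G$ and then with coefficients in $\cgr{G}$. Our reference for Coxeter groups is~\cite{Dav08}.

\subsection{The group}

Let $W$ be the right-angled Coxeter group with nerve $\tL$. It is generated by the involutions $s\in S$, and two of these commute when they are adjacent. For a full subcomplex $J$ we write $W_J$ for the subgroup generated by its vertices. The group $\Gamma$ permutes $S$ freely with finitely many orbits, and we put
\[ \Pi=W\rtimes\Gamma . \]

\begin{lemma}\label{lem:retract}
If a full subcomplex $J$ of $\tL$ maps isomorphically onto a full subcomplex of $L$, then $W_J$ is a retract of $\Pi$. This applies to every full subcomplex of a vertex link, and to any lift of the sphere in $L_2$.
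\end{lemma}

\begin{proof}
Projecting $S$ to $L$ and killing $\Gamma$ defines a homomorphism from $\Pi$ to the right-angled Coxeter group with nerve $L$. Compose it with the retraction that kills the generators outside the image of $J$. For the last sentence, note that vertex links in a flag complex are full and are preserved by coverings.
\end{proof}

We use the following theorem of Groves and Manning.

\begin{theorem}[{\cite[Theorem~D]{GM23}}]\label{thm:GM}
If a hyperbolic group acts cocompactly on a $\mathrm{CAT}(0)$ cube complex with quasiconvex and virtually special cell stabilisers, then it is virtually special.
\end{theorem}

\begin{proposition}\label{prop:special}
The group $\Pi$ is hyperbolic and virtually special.
\end{proposition}

\begin{proof}
The Cayley graph of $(W,S)$ is the $1$-skeleton of a $3$-dimensional $\mathrm{CAT}(0)$ cube complex $\Sigma$, on which $\Pi$ acts with finitely many orbits of cubes. The vertex stabilisers are the conjugates of $\Gamma$. All other cubes have finite stabilisers, because $\Gamma$ acts freely on $S$.

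We first show that the Cayley graph is hyperbolic. Otherwise it contains arbitrarily large isometrically embedded square grids~\cite[Section~3]{Gen19}. We then find two families of four hyperplanes such that each member of one family crosses each member of the other. As $\dim\Sigma=3$, each family contains two disjoint hyperplanes. The corresponding reflections generate two commuting infinite dihedral groups, so $W_J$ contains $\Z^2$ for some finite full subcomplex $J$. But $J$ is flag-no-square, so $W_J$ is hyperbolic by the criterion of Gromov and Moussong~\cite[Section~12.6]{Dav08}. This is a contradiction.

The graph is also fine, meaning that each edge lies in only finitely many embedded cycles of any given length $n$. Indeed, an embedded cycle in the Cayley graph of a free product stays in one coset of one factor. The labels of an embedded cycle therefore span a connected subcomplex of $\tL$. So they lie within distance $n$ of the label of the given edge, and $\tL$ is locally finite.

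By Bowditch's definition~\cite{Bow12}, $\Pi$ is hyperbolic relative to $\Gamma$. Since $\Gamma$ is hyperbolic, so is $\Pi$ by~\cite[Corollary~2.41]{Osi06}. The subgroup $\Gamma$ is a retract and hence quasiconvex, and it is virtually special by Proposition~\ref{prop:dense}. Now apply Theorem~\ref{thm:GM} to the action on $\Sigma$.
\end{proof}

\begin{notation}\label{not:G}
We fix a special subgroup $G=G(L)$ of finite index in $\Pi$. It is hyperbolic, torsion-free, good and of type $\mathrm{F}$.
\end{notation}

\subsection{The classifying space}

For $s\in S$, let the \emph{mirror} $X_s\subset\tL$ be the closed star of $s$ in the barycentric subdivision of $\tL$. For $T\subseteq S$ put
\[ X_T=\bigcap_{s\in T}X_s\qquad\text{and}\qquad X^T=\bigcup_{s\in T}X_s . \]
If $T$ is non-empty, then $X_T$ is a cone when $T$ is a simplex and is empty otherwise. The set $X^T$ properly deformation retracts to the full subcomplex spanned by $T$. Choose a $\Gamma$-invariant triangulation of $\tX$ in which all mirrors are subcomplexes. For a point or cell $c$ of $\tX$, let $S(c)$ be the set of $s$ such that $X_s$ contains $c$. Define
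\[ U=(W\times\tX)/\!\sim,\qquad (w,x)\sim(w',x)\iff w^{-1}w'\in W_{S(x)} . \]
The group $W$ acts on the first factor and $\Gamma$ acts diagonally. This makes $U$ a locally finite complex with a proper cocompact action of $\Pi$.

Let $\ell$ be the word length on $W$, and put $\In(w)=\{s\in S\mid\ell(ws)<\ell(w)\}$. This is a simplex of $\tL$, empty only for $w=1$. For any simplex $T$, the element $w$ is the unique shortest element of $wW_T$ if and only if $T\cap\In(w)$ is empty, and the unique longest if and only if $T\subseteq\In(w)$.

It follows that for $w\neq1$ the chamber $w\tX$ meets the union of the other chambers of length at most $\ell(w)$ in $wX^{\In(w)}$. Both $\tX$ and $X^{\In(w)}$ are contractible. By induction on the length, $U$ is contractible. Thus $U/G$ is a finite classifying space for $G$.

\subsection{Group ring coefficients}

The next result is Davis's formula~\cite{Dav98}. Since our chamber is not compact and $S$ is infinite, we include the proof, following~\cite{DDJO06}.

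\begin{proposition}\label{prop:davis}
There is an isomorphism of abelian groups
\[ H^k(G,\Z G)\cong\bigoplus_{w\in W}H^k_c\big(\tX,\tL-\In(w)\big). \]
\end{proposition}

\begin{proof}
The left-hand side is $H^k_c(U)$. For a simplex $T$, let $E^T$ be the group of finitely supported functions $W\to\Z$ that are constant on the cosets $wW_T$. Then
\[ C^\bullet_c(U)=\bigoplus_c E^{S(c)}, \]
where $c$ runs through the cells of $\tX$. The coboundary is that of $\tX$ combined with the inclusions among the groups $E^T$.

Let $e_w$ be the indicator function of $wW_{\In(w)}$. If $T\subseteq\In(w)$, then $e_w$ is the indicator function of $wW_T$ plus those of finitely many cosets of $W_T$ whose longest elements are shorter than $w$. So the $e_w$ with $T\subseteq\In(w)$ form a basis of $E^T$. Consequently $C^\bullet_c(U)$ is a direct sum of subcomplexes indexed by $W$, and the summand for $w$ is spanned by the cells $c$ with $S(c)\subseteq\In(w)$. This summand is $C^\bullet_c(\tX,X^{S\setminus\In(w)})$, which has the stated cohomology.
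\end{proof}

\subsection{Completed group ring coefficients}

Fix a prime $p$ and put $B=\cgr{\Pi}$. As $G$ has finite index, $B$ is coinduced from the $G$-module $\cgr{G}$. Hence $H^\bullet(G,\cgr{G})$ is the cohomology of $\Hom_\Pi(C_\bullet(U),B)$. As $G$ is torsion-free, the finite subgroups of $\Pi$ have no higher cohomology with coefficients in $B$.

\begin{lemma}\label{lem:local}
If $T$ is a vertex or an edge of $\tL$, then $H^0(W_{\Lk(T)},B)=0$. If $T$ is a vertex, then also $H^1(W_{\Lk(T)},B)=0$.
\end{lemma}

\begin{proof}
Let $J$ be a full subcomplex of a vertex link that is either a pair of non-adjacent vertices or a cycle, and put $n=1$ or $n=2$ accordingly. Then $W_J$ has a subgroup $\pi$ of finite index that is the fundamental group of a closed oriented aspherical $n$-manifold. By Shapiro's lemma and Poincar\'e duality,
\[ H^{n-1}(W_J,\cgr{W_J})\cong H_1(\pi,\cgr{\pi})\cong\varprojlim_{\pi'}H_1(\pi',\F_p), \]
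where $\pi'$ runs through the normal subgroups of finite index in $\pi$. The limit is zero, since the inclusion of $(\pi')^p[\pi',\pi']$ into $\pi'$ induces the zero map. By Lemma~\ref{lem:retract}, $\widehat{W_J}$ is a retract of $\widehat{\Pi}$, so the $W_J$-module $B$ is a product of copies of $\cgr{W_J}$. Therefore
\[ H^{n-1}(W_J,B)=0 . \]

The case $n=1$ and Lemma~\ref{lem:links} prove the first assertion. For the second, write $\Lk(T)$ as a union of cycles $J_i$ as in Lemma~\ref{lem:links}, and let $f\colon W_{\Lk(T)}\to B$ be a crossed homomorphism. By the case $n=2$, there are $x_i\in B$ with $f(g)=gx_i-x_i$ for $g\in W_{J_i}$. The difference $x_i-x_j$ is fixed by two non-adjacent vertices, so it is zero by the case $n=1$. As the groups $W_{J_i}$ generate $W_{\Lk(T)}$, the map $f$ is principal.
\end{proof}

\begin{proposition}\label{prop:completed}
There are homomorphisms
\[ H^k(X,L;B)\longrightarrow H^k(G,\cgr{G}) \]
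that are bijective for $k\leq1$, injective for $k=2$ and surjective for $k\geq3$.
\end{proposition}

\begin{proof}
Let $V=W\tL\subset U$ be the union of all translates of mirrors, and put $Y^\bullet=\Hom_\Pi(C_\bullet(V),B)$. The relative chain complex $C_\bullet(U,V)$ is induced from the complex of $\Gamma$-modules $C_\bullet(\tX,\tL)$. We obtain a long exact sequence
\[ H^{k-1}(Y^\bullet)\to H^k(X,L;B)\to H^k(G,\cgr{G})\to H^k(Y^\bullet). \]
Since $V$ has dimension two, it suffices to prove that $H^0(Y^\bullet)=H^1(Y^\bullet)=0$.

The complex $Y^\bullet$ consists of the $\Gamma$-equivariant $B$-valued cochains $f$ on $\tL$ such that $f(c)$ is fixed by $W_{S(c)}$ for each cell $c$. For a non-empty simplex $T$, let $Y_T^\bullet$ be the complex of all $B$-valued cochains on $X_T$ with the latter property. Restriction gives a Mayer--Vietoris resolution
\begin{equation}\label{eq:MV}
0\to Y^\bullet\to\bigoplus_{|T|=1}Y_T^\bullet\to\bigoplus_{|T|=2}Y_T^\bullet\to\bigoplus_{|T|=3}Y_T^\bullet\to0,
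\end{equation}
where $T$ runs through representatives of the $\Gamma$-orbits of simplices. It is exact because the part belonging to the orbit of a cell $c$ is the augmented cochain complex of the simplex $S(c)$, with coefficients in the fixed points of $W_{S(c)}$.

The cone $X_T$ is the Davis chamber of $W_{\Lk(T)}$. Its translates under $W_T\times W_{\Lk(T)}$ form the Davis complex of $W_{\Lk(T)}$, which is contractible and has finite cell stabilisers. The complex $Y_T^\bullet$ consists of the equivariant cochains on this space. Since the stabilisers have no higher cohomology with coefficients in $B$, we get
\[ H^i(Y_T^\bullet)\cong H^i(W_T\times W_{\Lk(T)},B). \]
By Lemma~\ref{lem:local} and the inflation-restriction sequence, this vanishes when $i+|T|\leq2$. The spectral sequence of the resolution~\eqref{eq:MV} now shows that $Y^\bullet$ has no cohomology in degrees zero and one.
\end{proof}

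\section{Main results}\label{sec:mains}

We now apply Section~\ref{sec:reflection} to the three polyhedra of Proposition~\ref{prop:spines}. For $j=1,2,3$, let $G_j=G(L_j)$ be the hyperbolic special group from Notation~\ref{not:G}.

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmA} and Theorem~\ref{thmB}]
We begin with the discrete groups. By Equation~\eqref{eq:lefschetz}, the summand for $w=1$ in Proposition~\ref{prop:davis} is $\overline{H}_{3-k}(\tP\setminus\tL_j)$. It is non-zero for $k=3$ and all $j$, because $H\neq\Gamma$.

The polyhedra $L_1$ and $L_2$ are essential. By Proposition~\ref{prop:davis} and Lemma~\ref{lem:puncture}, $H^\bullet(G_j,\Z G_j)$ is free abelian and concentrated in degree three for $j=1,2$. Thus $G_1$ and $G_2$ are duality groups of dimension three~\cite[Theorem~VIII.10.1]{Bro82}. If $R$ is a non-zero commutative ring, then
\[ H^3(G_1,RG_1)\cong H^3(G_1,\Z G_1)\otimes R\neq0, \]
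so $\cd_R(G_1)=3$. On the other hand, the components of $\tP\setminus\tL_3$ are homotopy equivalent to graphs that are not trees. Hence $H^k(G_3,\Z G_3)$ is non-zero for both $k=2$ and $k=3$, and $G_3$ is not a duality group.

We turn to the completions. Let $p$ be any prime. The module $B=\cgr{\Pi}$ is a profinite $\Gamma$-module that maps onto $\F_p$. Lemma~\ref{lem:relative} and Proposition~\ref{prop:completed} give
\begin{equation}\label{eq:degreetwo}
H^2(G_j,\cgr{G_j})\neq0\qquad\text{for }j=1,2,3,
\end{equation}
and
\[ H^k(G_j,\cgr{G_j})=0\qquad\text{for }k\neq2\text{ and }j=1,3 . \]
By Lemma~\ref{lem:criterion}, $\widehat{G_1}$ and $\widehat{G_3}$ are duality groups of dimension two over every $\Z_p$ and over $\widehat{\Z}$. By goodness, $G_1$ has no third cohomology with finite coefficients. This proves Theorem~\ref{thmA} with $G=G_1$, and the second part of Theorem~\ref{thmB} with the group $G_3$.

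It remains to treat $\widehat{G_2}$. Let $J\subset\tL_2$ be a lift of the embedded sphere. The Davis complex of $W_J$ is a contractible $3$-manifold. So $W_J\cap G_2$ has a subgroup $\pi$ of finite index that is the fundamental group of a closed oriented aspherical $3$-manifold. Let $r\colon\Pi\to W_J$ be the retraction from Lemma~\ref{lem:retract}. The subgroup $G_2\cap r^{-1}(\pi)$ has finite index in $G_2$ and retracts onto $\pi$, so its third cohomology with coefficients in $\F_p$ is non-zero. By Shapiro's lemma and goodness, $\cd_p(\widehat{G_2})=3$.

Lemma~\ref{lem:criterion} and Equation~\eqref{eq:degreetwo} now show that $H^k(G_2,\cgr{G_2})$ is non-zero for both $k=2$ and $k=3$. Hence $\widehat{G_2}$ is not a duality group over $\Z_p$. This proves the first part of Theorem~\ref{thmB}.
\end{proof}

\subsection{Products}

\begin{proof}[Proof of Corollary~\ref{corC}]
Let $G=G_1^{\,n-m}\times\Z^{3m-2n}$. As a product of special groups, it is special. By the K\"unneth formula, $H^\bullet(G,\Z G)$ is free abelian and concentrated in degree
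\[ 3(n-m)+(3m-2n)=n . \]
Apply the K\"unneth formula to the group algebras of products of finite quotients of the factors, and pass to the inverse limit. This shows that $H^\bullet(G,\cgr{G})$ is concentrated in degree
\[ 2(n-m)+(3m-2n)=m \]
for every $p$. The result follows from Lemma~\ref{lem:criterion}.
\end{proof}

\begin{remark}
In our hyperbolic examples the dimension drops by at most one. We do not know whether a larger drop can occur for a hyperbolic special group, or whether the ratio $3/2$ in Corollary~\ref{corC} can be exceeded by a special group.
\end{remark}

\end{document}
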